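\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

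\title{\bf On cubic nonlinear quantum walks:\\ modified scattering and the weak limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
The existing scattering theory for nonlinear quantum walks excludes cubic coins, although the standard models are cubic. We find a null condition, the vanishing of two explicit real numbers, under which a weakly nonlinear cubic walk decays like $t^{-1/3}$, has modified scattering, and obeys a weak limit theorem of Konno type. Every real coin satisfies this condition. For an arbitrary cubic coin of strength $g$, we also determine how long the linear walk describes the two peaks of the wave function. There are three possibilities: up to a time of order $g^{-3}$, up to a time whose logarithm is of order $g^{-2}$, or forever.}

\section{Introduction}

A nonlinear quantum walk (NLQW) on $\mathcal H=l^2(\Z;\C^2)$ is a recursion $u(t+1)=S\hat Cu(t)$, $u(0)=u_0$, with
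\[
(Su)(x)=\begin{pmatrix}u_1(x+1)\\u_2(x-1)\end{pmatrix},\qquad
(\hat Cu)(x)=C_0\,C_N\big(g|u_1(x)|^2,g|u_2(x)|^2\big)u(x).
\]
Here $g>0$, $C_N\in C^3([0,\infty)^2;U(2))$, $C_N(0,0)=I_2$, and
\[
C_0=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}\in U(2),\qquad r:=|a|\in(0,1).
\]
Write $u(t)=U(t)u_0$, and let $U_0=SC_0$ be the linear walk. When $\|u_0\|_{l^2}=1$, the position $X_t$ of the walker has the law $\mathbb P(X_t=x)=|u(t,x)|^2$.

Two facts describe the linear walk. By Konno's theorem \cite{Ko}, $X_t/t$ converges in law, and the limit density is a weighted version of
\[
f_K(v;r)=\frac{\sqrt{1-r^2}}{\pi(1-v^2)\sqrt{r^2-v^2}},\qquad |v|<r.
\]
Near the fronts $x=\pm rt$, the wave function has two Airy peaks of height $t^{-1/3}$ \cite{ST}.

Maeda, Sasaki, Segawa, Suzuki and Suzuki \cite{M1,M2} began the analysis of the nonlinear problem. Assuming $C_N(s)-I_2=O(|s|^2)$, they proved that small $l^1$ states \emph{scatter}, meaning that $U_0^{-t}U(t)u_0$ converges in $\mathcal H$, and they deduced a weak limit theorem. Their assumption removes the cubic term, which is determined by the Hermitian matrices
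\[
H_j=-i\,\partial_{s_j}C_N(0,0),\qquad j=1,2.
\]
The cubic term is long range. The potential it creates has size $t^{-1}$ between the fronts and size $t^{-2/3}$ on them.

We show that its effect is governed by four numbers. The matrix
\[
C_*=\frac1r\diag(-\bar a,a)\,C_0=\begin{pmatrix}-r&-\bar ab/r\\-a\bar b/r&r\end{pmatrix}
\]
has unit eigenvectors $e^\pm$ with eigenvalues $\pm1$. They are the polarizations of the two fronts. With $e=e^\pm$, put
\[
\Lambda_\pm=\sum_{j=1}^2|e_j|^2\br{H_je,e},\qquad
\Gamma_\pm=\re\big(|e_1|^2\,\bar e_2(H_1e)_2-|e_2|^2\,\bar e_1(H_2e)_1\big).
\]
Inner products are linear in the first argument.

\begin{definition}
The coin satisfies the \emph{null condition} if $\Lambda_+=\Lambda_-=0$.
\end{definition}

\begin{example}\label{ex:real}
If the coin is real, then $e^\pm$ can be taken real and $iH_j$ is real. Hence $\Lambda_\pm=\Gamma_\pm=0$. This covers the model of Gerasimenko, Tarasinski and Beenakker \cite{GTB}. It also covers the coin
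\begin{equation}\label{rot}
R\big(\theta_0\pm g(s_1+s_2)\big),\qquad 0<\theta_0<\pi/2,
\end{equation}
where $R(\theta)$ is the rotation by $\theta$. For \eqref{rot} with $\theta_0=\pi/4$, the decay rate $t^{-1/3}$ was observed numerically in \cite{M1,M3} and left unproved.
\end{example}

\begin{example}\label{ex:kerr}
The optical Galton board \cite{NPR} has $\Lambda_\pm=3/4$, after its coin is multiplied by a constant phase. The Thirring and Gross--Neveu coins of \cite{LKN}, as written in \cite{M1}, have $\Lambda_\pm=1$ and $\Lambda_\pm=-r^2$ respectively.
\end{example}

\begin{example}
For $C_N=\diag(e^{is_2},e^{-is_1})$ one finds $\Lambda_\pm=0$ and $\Gamma_\pm=-(1-r^2)/2$.
\end{example}

Our main theorem treats all null coins. It involves an explicit norm preserving flow $\cG_\tau$ on $\mathcal H$, defined by \eqref{ode} below, which couples only modes of equal group velocity. We write $\br x=(1+x^2)^{1/2}$.

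\begin{theorem}[Decay and modified scattering]\label{th:main}
Assume the null condition. There are $\ep_0,C>0$ such that the following hold whenever $\|u_0\|_{l^2}=1$ and $\sqrt g\,\|\br xu_0\|_{l^2}\le\ep_0$.
\begin{enumerate}
\item $\|U(t)u_0\|_{l^\infty}\le Ct^{-1/3}\|\br xu_0\|_{l^2}$ for all $t\ge1$.
\item There is $u_+\in\mathcal H$ with $\|U(t)u_0-U_0^t\,\cG_{g\log t}\,u_+\|_{l^2}\to0$ as $t\to\infty$.
\item For the coin \eqref{rot}, $U(t)u_0$ does not scatter.
\end{enumerate}
\end{theorem}

Konno's theorem survives the failure of scattering.

\begin{theorem}[Weak limit theorem]\label{th:wlt}
Under the assumptions of Theorem \ref{th:main}, $X_t/t$ converges in law to $\mathsf w_g(v)f_K(v;r)\,dv$, where $\mathsf w_g$ is bounded and continuous on $(-r,r)$. For fixed $u_0$, this law tends in total variation to the limit law of the linear walk as $g\to0$.
\end{theorem}

We next turn to arbitrary cubic coins and ask how long the linear peaks persist. Let
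\[
t_\delta(g)=\inf\big\{t\ge1:\ t^{1/3}\|U(t)u_0-U_0^tu_0\|_{l^\infty}>\delta\big\}.
\]
Define $\xi_*$ by $e^{i\xi_*}=i\bar a/r$. We say that $u_0$ \emph{has two peaks} if, for each sign, the sum of $e^{-i\xi_*x}\br{u_0(x),e^\pm}$ over the even sites or over the odd sites is nonzero. The state equal to $(1,0)^t$ at the origin and to zero elsewhere is an example.

\begin{theorem}[Lifetime of the linear peaks]\label{th:life}
Fix any coin as above, and a normalized $u_0$ with two peaks and $xu_0\in\mathcal H$. For every sufficiently small $\delta>0$, the following hold as $g\to0$.
\begin{enumerate}
\item If $(\Lambda_+,\Lambda_-)\ne0$, then $t_\delta(g)\asymp g^{-3}$.
\item If $(\Lambda_+,\Lambda_-)=0$ and $(\Gamma_+,\Gamma_-)\ne0$, then $\log t_\delta(g)\asymp g^{-2}$.
\item If all four numbers vanish, then $t_\delta(g)=\infty$ for small $g$.
\end{enumerate}
\end{theorem}

\begin{remark}
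For the coins of Example \ref{ex:kerr}, we do not determine what happens after time $g^{-3}$. In particular, we do not claim that the null condition is necessary for decay or for a weak limit theorem.
\end{remark}

To explain the proof, note that near a front a null walk formally reduces to
\begin{equation}\label{front}
\psi_t+\tfrac d3\psi_{xxx}=\mu(|\psi|^2\psi)_x+2i\nu\,\psi\im(\bar\psi\psi_x),\qquad \im\mu=-2\im\nu,
\end{equation}
where $\im\mu$ is proportional to $\Gamma_\pm$. For real $\psi$ and $\mu$ this is the mKdV equation, whose small solutions were described without integrability in \cite{HN,HG,GPR}. The work closest to ours is that of Stewart on the complex mKdV equation \cite{S1} and on the Ablowitz--Ladik lattice \cite{S2}. There the coefficients in \eqref{front} are real, and the amplitude of the front is controlled by subtracting a self-similar solution.

An NLQW has discrete time and two bands, and its coefficients need not be real. An imaginary part, which is the Raman term of fiber optics, destroys the symmetry behind the usual energy estimate. It also makes the amplitude $\alpha$ of the front drift. We prove that $d\alpha/d\log t\approx\Omega|\alpha|^4\alpha$, and that $\re\Omega<0$ for \emph{either} sign of $\im\mu$. This damping is the reason why Theorem \ref{th:main} needs no condition on $\Gamma_\pm$.

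Several tools are borrowed. Normal forms go back to Shatah \cite{Sh}. The cubic correction of the position operator comes from \cite{HN} for mKdV and from \cite{IT} for convex dispersion relations. Testing by wave packets is due to Ifrim and Tataru \cite{IT}. Our weight follows the ideas of Kato's smoothing estimate \cite{Ka} and Alinhac's ghost weight \cite{Al}.

Section 2 reduces the walk to a scalar equation, and Section 3 gives the linear estimates. Section 4 contains the energy estimates. Theorems \ref{th:main} and \ref{th:life} are proved in Sections 5 and 6, and Theorem \ref{th:wlt} in the appendix.

\section{Reduction to a scalar equation}

Let $\hat F(k)=\sum_xe^{-ikx}F(x)$ for $k\in\T=\R/2\pi\Z$, and let $q(D)$ be the multiplier with symbol $q$. We write $\|\cdot\|$ for the $l^2$ norm. The letter $K$ denotes nonnegative rapidly decreasing sequences, and $c$ denotes small positive constants. For $q\in C^\infty(\T^n)$ put
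\[
\cT_q(F_1,\dots,F_n)(x)=\frac1{(2\pi)^n}\int_{\T^n}e^{ikx}q(k_1,\dots,k_n)\prod_l\hat F_l(k_l)\,dk_l,\qquad k=k_1+\dots+k_n.
\]
By expanding $q$ in a Fourier series, we see that this is a rapidly convergent sum of products of translates of the $F_l$. For odd $n$, the \emph{form} $\cT_q[F]$ has $F$ in the first $(n+1)/2$ slots and $\bar F$ in the others. The points $\mathbf0=(0,\dots,0)$ and $\boldsymbol\pi=(\pi,\dots,\pi)$ are called the \emph{corners}.

Set $\ep=\sqrt g\,\|\br xu_0\|$ and replace $u(t,x)$ by $\sqrt g\,i^te^{-i\xi_*x}u(t,x)$. This changes $g$ to $1$ and $C_0$ to $C_*$. The restrictions of $u$ to the two sets $\{t+x\equiv\iota\bmod2\}$ evolve independently. We consider one of them, so that $\eta u=u$ for $\eta=(-1)^{t+x+\iota}$.

Let $\hat S(k)=\diag(e^{ik},e^{-ik})$. The symbol $\hat S(k)C_*$ of $U_0$ has the distinct eigenvalues $e^{-i\omega(k)}$ and $-e^{i\omega(k)}$, where
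\[
\omega(k)=\arcsin(r\sin k)=rk-\tfrac d3k^3+O(k^5),\qquad d=\tfrac12r(1-r^2).
\]
The group velocity $v=\omega'$ satisfies
\begin{equation}\label{vel}
v(k)=\frac{r\cos k}{(1-r^2\sin^2k)^{1/2}},\qquad v'(k)=-\frac{r(1-r^2)\sin k}{(1-r^2\sin^2k)^{3/2}}.
\end{equation}
In particular, $v(k)-v(k')$ is a smooth positive multiple of $\cos k-\cos k'$.

Choose a smooth periodic unit eigenvector $e(k)$ for $e^{-i\omega(k)}$. Then $e(k+\pi)$ belongs to the other eigenvalue, and $e(0)=e^+$, $e(\pi)=e^-$ up to phases. The scalar sequence $\phi=e(D)^*u$ therefore satisfies
\begin{equation}\label{uphi}
u=(1+\eta)e(D)\phi,\qquad \|u\|^2=2\|\phi\|^2.
\end{equation}
Define
\[
P=e^{-i\omega(D)},\qquad \cD F(t)=P^{-1}F(t+1)-F(t),\qquad L=x-tv(D)=P^txP^{-t}.
\]
These operators commute with complex conjugation, and $\cD L=L\cD$. With $N(u)=(C_N(|u_1|^2,|u_2|^2)-I_2)u$, the walk becomes
\begin{equation}\label{phieq}
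\cD\phi=e(D)^*\tfrac{1+\eta}2N\big(2e(D)\phi\big)=\cT_m[\phi]+\eta\cT_{\tilde m}[\phi]+\cT_{m_5}[\phi]+\eta\cT_{\tilde m_5}[\phi]+O(K*|\phi|^7).
\end{equation}
The first two forms are cubic and the next two are quintic. The important symbol is
\begin{equation}\label{m}
m(k_1,k_2,k_3)=2i\sum_j\overline{e_j(-k_3)}\,\big\langle e_j(k_1)H_je(k_2)+e_j(k_2)H_je(k_1),\,e(k)\big\rangle.
\end{equation}

\begin{lemma}\label{l:m}
We have $m(\mathbf0)=4i\Lambda_+$, $m(\boldsymbol\pi)=4i\Lambda_-$ and $\re m(k,k,-k)=0$. The function $\re m(k,-k,k)$ is odd. If $\Lambda_+=0$, the linear part of $m$ at $\mathbf0$ is
\begin{equation}\label{munu}
i\mu(k_1+k_2+k_3)+i\nu\Big(\frac{k_1+k_2}2-k_3\Big),\qquad\text{with}\quad\im\mu=-2\im\nu=\tfrac83\Gamma_+.
\end{equation}
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{m}, which gives
\[
\re m(k,-k,k)=-2\im\sum_je_j(k)\overline{e_j(-k)}\br{H_je(-k),e(k)}.
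\]
This expression does not depend on the phases of the eigenvectors. Since $\hat S(k/2)C_*\hat S(k/2)=C_*-irk+O(k^2)$, we may evaluate it with $e(k)=\hat S(k/2)e^++O(k^2)$. The result is $-4\Gamma_+k+O(k^2)$. Symmetry in $k_1,k_2$ gives the form of the linear part. Restricting it to $(k,k,-k)$ and to $(k,-k,k)$ yields $\im(\mu+2\nu)=0$ and $\im(\mu-\nu)=4\Gamma_+$.
\end{proof}

The \emph{reflection} $F(x)\mapsto(-1)^xF(-x)$ acts on frequencies by $k\mapsto\pi-k$ and commutes with $P$. It preserves the structure of \eqref{phieq} and exchanges the fronts. In Lemma \ref{l:m} it replaces $(\Lambda_+,\Gamma_+)$ by $(\Lambda_-,-\Gamma_-)$. We may therefore restrict local arguments to the right front.

Under the null condition, let $\cG_\tau$ be the flow of
\begin{equation}\label{ode}
\partial_\tau W(k)=\mathcal V(W)(k):=\frac{m(k,k,-k)|W(k)|^2+2m(k,-k,k)|W(-k)|^2}{2\pi|v'(k)|}\,W(k).
\end{equation}
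For $k\ne0,\pi$ this is a system for the pair $\mathbf W(k)=(W(k),W(-k))$. We use boldface for such pairs throughout. By Lemma \ref{l:m} and \eqref{vel}, the coefficients are bounded in $k$ and $|\mathbf W(k)|$ is conserved. In Theorem \ref{th:main}, $\cG_\tau$ acts on $\mathcal H$ through the identification of each parity sector with $L^2(\T)$ given by $u\mapsto e(k)^*\hat u(k+\xi_*)$. The factor $g$ in that theorem comes from $\cG_\tau(\sqrt g\,W)=\sqrt g\,\cG_{g\tau}W$.

The terms containing $\eta$ have no null structure, but they can be removed.

\begin{lemma}\label{l:nf}
There are smooth symbols such that $\psi=\phi+\eta\cT_{n_3}[\phi]+\eta\cT_{n_5}[\phi]$ satisfies
\begin{equation}\label{psieq}
\cD\psi=\cT_m[\psi]+\cR,\qquad \cR=\cT_{q_5}[\psi]+\eta\cT_{\tilde q_5}[\psi]+O(K*|\phi|^7),
\end{equation}
where subscripts indicate degrees and $\tilde q_5$ vanishes near both corners.
\end{lemma}

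\begin{proof}
Let $\Sigma=\omega(k)+\sum_l\omega(k_l)$. Since $P^{-1}\eta=\eta P$ and $\eta(t+1)=-\eta(t)$,
\[
\cD(\eta\cT_n[\phi])=-\eta\cT_{ne^{-i\Sigma}}[\phi+\cD\phi]-\eta\cT_n[\phi].
\]
In three variables, $\Sigma=\omega(k_1)+\omega(k_2)+\omega(k_3)+\omega(\pi-k)$. As $\omega$ is odd and $r$-Lipschitz,
\[
|\Sigma|\le r|k_1+k_2|_\T+r|\pi-k_1-k_2|_\T=r\pi<\pi.
\]
So $n_3=\tilde m/(1+e^{-i\Sigma})$ is smooth, and it cancels the cubic $\eta$-term. Now express the terms of degree at most five through $\psi$. The symbol $n_5$ enters them only as $-\eta\cT_{n_5(1+e^{-i\Sigma})}[\psi]$. Since $\Sigma=0$ at the corners, we can choose $n_5$ to cancel the quintic $\eta$-symbol near them.
\end{proof}

\section{Dispersive estimates}

Fix a smooth function $\beta>0$ equal to $|y|^{-1/4}$ for $y\le-1$ and to $y^{-5/8}$ for $y\ge1$. For $t\ge1$ put
\[
y_\pm=\frac{\pm x-rt}{t^{1/3}},\quad y=\max_\pm y_\pm,\quad z=\br y^{1/2},\quad \rho=t^{-1/3}z,\quad M=t^{-1/3}\beta(y).
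\]
Thus $M\ls(t\rho)^{-1/2}$, and the two are comparable for $|x|\le rt$. All our weights are \emph{temperate}, uniformly in $t$: they change by a factor at most $C\br{x-x'}^C$ from $x$ to $x'$, and by a bounded factor from $t$ to $t+1$. Hence convolution with $K$ is bounded on the corresponding weighted spaces. Comparing sums with $t^{1/3}\int_{-rt^{2/3}}^\infty dy$ gives
\begin{equation}\label{sums}
\begin{gathered}
\|(t+|x|)M^3\|\ls t^{1/6},\qquad \|\rho M^3\|\ls t^{-1},\qquad t\|\rho M^5\|\ls t^{-5/6},\\
\|(t+|x|)(\rho^{5/4}M^5+M^7)\|\ls t^{-11/12},\qquad \|M^5\|_{l^1}\ls t^{-4/3}.
\end{gathered}
\end{equation}

Let $0<\sigma\le10^{-3}$; it is fixed in Lemma \ref{l:ghost}. In this section $\psi$ is any sequence with $x\psi\in l^2$. Its \emph{profile} at time $t$ is $f=e^{it\omega}\hat\psi$, and we set
\[
[\psi]_t=t^{-1/6}\|z^{-\sigma}L\psi\|,\qquad \|\psi\|_t=\|f\|_{L^\infty}+[\psi]_t,\qquad \varphi(k)=kx-t\omega(k).
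\]
Note that $\widehat{L\psi}=ie^{-it\omega}f'$.

\begin{lemma}\label{l:hol}
If $|k-k'|\le Ht^{-1/3}$ with $H\le1$, then
\[
|f(k)-f(k')|\ls\zeta^\sigma H^{1/2-\sigma}[\psi]_t,\qquad\text{where }\zeta=\br{t^{1/3}\sin k}.
\]
\end{lemma}

\begin{proof}
We have $f(k)-f(k')=-i\sum_xQ(x)L\psi(x)$ with $Q=\int_{k'}^ke^{-i\varphi}$. Plancherel's theorem gives $\|Q\|\ls t^{-1/6}H^{1/2}$. Where $z\ge C\zeta$, we have $|\varphi'|\gtrsim t^{1/3}z^2$ between $k$ and $k'$, so $|Q|\ls t^{-1/3}z^{-2}$ by integration by parts. Splitting at $z=C\zeta H^{-1/2}$, we get $\|z^\sigma Q\|\ls t^{-1/6}\zeta^\sigma H^{(1-\sigma)/2}$. Now apply Cauchy--Schwarz.
\end{proof}

For $|x|<rt$, define $\kappa\in(0,\pi)$ by $v(\kappa)=x/t$, and put $\Theta=\varphi(\kappa)+\pi/4$. Let $\cA(y)=d^{-1/3}\Ai(d^{-1/3}y)$ and $\nabla_\pm F(x)=F(x+1)\mp F(x)$.

\begin{lemma}[Dispersive estimate]\label{l:lin}
Let $q\in C^\infty(\T)$ vanish at $0$ to order $0$, $1$ or $2$, and set $s=0$, $1$ or $5/4$ accordingly. Let $x\ge-rt/2$. The constants in \textup{(i)} and \textup{(ii)} are $O(\|q\|_{C^2})$.
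\begin{enumerate}
\item[\textup{(i)}] $|q(D)\psi(x)|\ls\min(\rho,1)^sM\|\psi\|_t$.
\item[\textup{(ii)}] If $x<rt$ and $z$ exceeds a large constant $z_0$, then
\[
q(D)\psi(x)=\sum_\pm\frac{q(\pm\kappa)f(\pm\kappa)}{\sqrt{2\pi t|v'(\kappa)|}}\,e^{\pm i\Theta}+O\big(z^{-1/11}\rho^sM\|\psi\|_t\big).
\]
\item[\textup{(iii)}] For each $\delta>0$,
\[
\sup_{x\ge0}|t^{1/3}\psi(x)-f(0)\cA(y)|\le(\delta+C_\delta t^{-2/3})\|\psi\|_t+C_\delta[\psi]_t.
\]
\item[\textup{(iv)}] If $|y|\ge Y\ge1$ on an interval $I\subset[0,\infty)$, then $|\sum_{x\in I}\psi(x)|\ls Y^{-2/5}\|\psi\|_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $\|\psi\|_t=1$, fix $x$, and take $|k|\le\pi$. Let $\chi$ be a cutoff equal to $1$ near the zeros of $\varphi'$, and let $p=(1-\chi)q/\varphi'$. Integration by parts gives
\begin{equation}\label{three}
q(D)\psi(x)=\frac1{2\pi}\int e^{i\varphi}\chi qf\,dk+\frac i{2\pi}\int e^{i\varphi}p'f\,dk+\big(p(D)L\psi\big)(x).
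\end{equation}
Suppose that $|p|\ls p_*$ and $|p'|\ls t^{1/3}zp_*$. We have $z(x')\ls z(x)\br{t^{-1/3}(x-x')}$ and, by H\"older's inequality, $\|\br{t^{-1/3}\cdot}^\sigma\check p\|\ls z^\sigma\|p_*\|_{L^2}$. So the last two terms of \eqref{three} are bounded by a multiple of
\begin{equation}\label{tail}
\|p'\|_{L^1}+t^{1/6}z^{2\sigma}\|p_*\|_{L^2}.
\end{equation}

If $x\ge2t$, take $\chi=0$. Then $|p|+|p'|\ls1/x$ and $z\gtrsim t^{1/3}$, so \eqref{tail} is $O(t^{-1/6}z^{2\sigma-2})=O(M)$. In the remaining cases $\rho\ls1$, $|q|\ls(|k|+\rho)^s$ and $|q'|\ls(|k|+\rho)^{s-1}$.

If $z\le z_0$, let $\chi$ localize to $|k|\ls t^{-1/3}$; the first term of \eqref{three} is then $O(t^{-(s+1)/3})$. If $z>z_0$ and $x>rt$, let $\chi=0$. In both cases we can arrange $|\varphi'|\gtrsim t(|k|+\rho)^2$ on the support of $1-\chi$. Thus $p_*=t^{-1}(|k|+\rho)^{s-2}$ and $|p'|\ls p_*/(|k|+\rho)$. Since $s<3/2$, \eqref{tail} is $O(\rho^st^{-1/3}z^{2\sigma-3/2})$, which proves (i) in these cases.

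In the situation of (ii), $\kappa\asymp\rho$ and $|\varphi'|\asymp t(|k|+\rho)\Delta$, where $\Delta=\big||k|-\kappa\big|$. Let $\chi$ localize to $\Delta\ls h=t^{-1/3}z^{-2/5}$. On $\Delta\ge h$ we have $p_*=(|k|+\rho)^{s-1}/(t\Delta)$ and $|p'|\ls p_*/\Delta$. So \eqref{tail} is at most a multiple of
\[
\frac{\rho^{s-1}}t\big(h^{-1}+t^{1/6}z^{2\sigma}h^{-1/2}\big)\ls\rho^sMz^{-1/10}.
\]
In the first term of \eqref{three}, freeze $qf$ at $\pm\kappa$ and replace $\varphi$ by its quadratic Taylor polynomial. By Lemma \ref{l:hol}, the error is at most a multiple of
\[
\rho^sh\big(z^{2\sigma-1/5}+h/\rho+th^3\big)\ls\rho^sMz^{-1/11}.
\]
Removing the cutoff from the two Fresnel integrals costs $O(\rho^s/(t\rho h))$. This proves (ii) and completes (i).

By (i), it suffices to prove (iii) for bounded $y$ and large $t$. Use \eqref{three} with $q=1$ and a cutoff $\chi_0(t^{1/3}k/R)$, with $R$ large. Then \eqref{tail} is $O(t^{-1/3}R^{-3/2})$. By Lemma \ref{l:hol}, $t^{1/3}$ times the first term is
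\[
\frac{f(0)}{2\pi}\int e^{i(y\xi+d\xi^3/3)}\chi_0(\xi/R)\,d\xi+O_R\big(t^{-2/3}+[\psi]_t\big).
\]
The main term tends to $f(0)\cA(y)$ locally uniformly as $R\to\infty$.

For (iv), write $v-r=(e^{ik}-1)q$ with $q(0)=0$. Then
\[
\psi=\frac{L\psi+t\nabla_+q(D)\psi}{x-rt}.
\]
The first part contributes $O(Y^{(\sigma-1)/2})$ by Cauchy--Schwarz. The second contributes $O(Y^{-3/4})$ by summation by parts and (i).
\end{proof}

\begin{lemma}\label{l:form}
If $q\in C^\infty(\T^n)$ vanishes at $\mathbf0$ to order $j=0,1,2$, then, with $s=0,1,5/4$ respectively,
\[
|\cT_q[\psi](x)|\ls\rho^sM^n\|\psi\|_t^n\qquad\text{for }x\ge-rt/2.
\]
If $q$ vanishes to this order at both corners, the bound holds for all $x$.
\end{lemma}

\begin{proof}
By Taylor's formula and a partition of unity, $q$ is a sum of smooth multiples of products of $j$ factors $e^{ik_l}-1$. Expand the smooth multiples in Fourier series and apply Lemma \ref{l:lin}(i) in each slot. The constants grow polynomially in the Fourier index, so the series converges. Reflection gives the last claim.
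\end{proof}

\section{Weighted energy estimates}

In Sections 4 and 5 we assume the null condition, and $\psi$ is the solution of \eqref{psieq}. We make the inductive assumption
\begin{equation}\label{boot}
\|\psi(t)\|_t\le\ep_1:=K_0\ep\qquad\text{for }1\le t\le t_*.
\end{equation}
Implicit constants do not depend on $K_0$ or $t_*$, and $\ep$ is small in terms of $K_0$ and $\sigma$. Iterating $|\phi|\le|\psi|+\ep^2K*|\phi|$ gives $|\phi|\ls\ep_1M$. Hence
\begin{equation}\label{rem}
|\psi-\phi|+|\cD\psi|\ls\ep_1^3M^3,\qquad |\cR|\ls\ep_1^5M^5.
\end{equation}

If $q=B_1+\dots+B_n$, integration by parts in the $k_l$ gives
\begin{equation}\label{leib}
L\cT_q(F_1,\dots,F_n)=\sum_l\cT_{B_l}(\dots,LF_l,\dots)+i\cT_{\dv B}-t\,\cT_{qv(k)-\sum B_lv(k_l)}.
\end{equation}
Here $\dv B=\sum\partial_lB_l$, and the last two terms have arguments $F_1,\dots,F_n$. For $q=m$, we choose the $B_l$ so that the last term is essentially a difference in time. Let $\Phi=\omega(k)-\sum_{l=1}^3\omega(k_l)$ and $v_l=v(k_l)$.

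\begin{lemma}\label{l:div}
There are $A,B_1,B_2,B_3\in C^\infty(\T^3)$, with each $B_l$ vanishing at the corners, such that
\begin{equation}\label{div}
\sum B_l=m,\qquad m\,v(k)-\sum B_lv_l=A(e^{i\Phi}-1).
\end{equation}
Moreover $A(\mathbf0)=3\mu$ and $\dv B(\mathbf0)=3i\mu$.
\end{lemma}

\begin{proof}
Putting $B_1=m-B_2-B_3$, we must solve
\[
m\,(v(k)-v_1)=A(e^{i\Phi}-1)+B_2(v_2-v_1)+B_3(v_3-v_1).
\]
By a partition of unity it suffices to do so near each point. Where the $v_l$ are not all equal, we divide by a nonzero difference. Otherwise $k_l=\pm\kappa$ for some $\kappa\in[0,\pi]$.

Suppose $0<\kappa<\pi$ and the three signs agree. Then $|\Phi|=3\omega(\kappa)-\omega(3\kappa)\in(0,2\pi)$, and we divide by $e^{i\Phi}-1$. To see the positivity, reduce by symmetry to $\kappa\le\pi/2$. For $\kappa\le\pi/3$ use the strict concavity of $\omega$ on $[0,\pi]$; for larger $\kappa$ use $\omega(3\kappa)\le0$.

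Suppose $0<\kappa<\pi$ and the signs differ. Then $v_2-v_1$ and $v_3-v_1$ have independent differentials. On their common zero set nearby, $k=\pm k_1$, so $v(k)-v_1$ vanishes. It is therefore a smooth combination of these two functions.

Only the corners remain, and by reflection we consider $\mathbf0$. Use the coordinates $\tau_l=\tan((k-k_l)/2)$, and let $p_1=\tau_2\tau_3$, $p_2=\tau_1\tau_3$, $p_3=\tau_1\tau_2$. The function $\Phi$ vanishes on each plane $\tau_l=0$, and its cubic part is $-8d\tau_1\tau_2\tau_3$. Combining this with the formula for a difference of cosines, we have, up to smooth nonvanishing factors,
\[
e^{i\Phi}-1\sim\tau_1\tau_2\tau_3,\qquad v_l-v_1\sim p_l-p_1,\qquad v(k)-v_1\sim p_2+p_3.
\]
By the null condition, $m$ is a smooth combination of the $\tau_l$. Finally,
\[
\tau_l(p_2+p_3)=2\tau_1\tau_2\tau_3+\tau_l(p_2+p_3-2p_l),
\]
and the last bracket is a linear combination of $p_2-p_1$ and $p_3-p_1$. This gives \eqref{div} with $B_l(\mathbf0)=0$.

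Denote linear parts at $\mathbf0$ by a superscript $1$. The cubic part of \eqref{div} reads
\[
m^1k^2-\sum B_l^1k_l^2=\tfrac i3A(\mathbf0)\Big(k^3-\sum k_l^3\Big).
\]
The coefficient of $k_l^3$ gives $\partial_lB_l(\mathbf0)=\partial_lm(\mathbf0)$. The coefficient of $k_1k_2k_3$ gives $iA(\mathbf0)=\sum\partial_lm(\mathbf0)=3i\mu$.
\end{proof}

We define a corrected version of $L\psi$, and a real-linear operator $\cB$, by
\[
w=L\psi+t\cT_A[\psi],\qquad
\cB F=\cT_{B_1}(F,\psi,\bar\psi)+\cT_{B_2}(\psi,F,\bar\psi)+\cT_{B_3}(\psi,\psi,\bar F).
\]

\begin{lemma}\label{l:w}
There is a quintic symbol $E$, vanishing at the corners, such that
\[
\|\cD w-\cB w-t\cT_E[\psi]\|\ls\ep_1^3t^{-11/12}.
\]
If $\Gamma_+=0$, then also $\sum_{l=1}^5\partial_lE(\mathbf0)=0$.
\end{lemma}

\begin{proof}
Put $\tilde A=Ae^{i\Phi}$. Then $\cD(t\cT_A[\psi])=(t+1)\cT_{\tilde A}[\psi+\cD\psi]-t\cT_A[\psi]$. Adding this to $L\cD\psi$ and using \eqref{leib} and \eqref{div}, we get
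\[
\cD w=\cB L\psi+\cT_{i\dv B+\tilde A}[\psi]+(t+1)\big(\cT_{\tilde A}[\psi+\cD\psi]-\cT_{\tilde A}[\psi]\big)+L\cR.
\]
By Lemma \ref{l:div} and reflection, $i\dv B+\tilde A$ vanishes at both corners. So the second term is $O(\ep_1^3\rho M^3)$. Define $E$ by
\[
\cT_E[\psi]=\frac d{ds}\Big|_{s=0}\cT_{\tilde A}\big[\psi+s\cT_m[\psi]\big]-\cB\cT_A[\psi].
\]
By \eqref{rem}, the first and third terms add up to $\cB w+t\cT_E[\psi]+O(\ep_1^5(M^5+tM^7))$. These errors are acceptable by \eqref{sums}.

The last two parts of $\cR$ in \eqref{psieq} are $O(\ep_1^5(\rho^{5/4}M^5+M^7))$. For them we use $\|LF\|\ls\|(t+|x|)F\|$ and \eqref{sums}. To $\cT_{q_5}$ we apply \eqref{leib} with all of $q_5$ in the first slot. The term containing $L\psi$ has norm $O(\ep_1^5t^{-7/6})$, because $M^4\ls t^{-4/3}z^{-2}$. The other terms are $O(\ep_1^5(M^5+t\rho^{5/4}M^5))$, because $v(k)-v(k_1)$ vanishes to second order at the corners. This proves the estimate.

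The symbol $E$ vanishes at the corners since $m$ and the $B_l$ do. If $\Gamma_+=0$, then $\mu$ is real. Set all five frequencies equal to a small $\xi$. To first order, the first part of $E$ is $3\cdot3\mu\cdot3i\mu\xi$. In the second part, $B_l$ is evaluated with $3\xi$ in slot $l$ and $\xi$ in the other slots, which gives $3\mu(3i\mu+2\dv B(\mathbf0))\xi$. Both equal $27i\mu^2\xi$, so they cancel.
\end{proof}

The operator $\cB$ is only $O(\ep_1^2t^{-2/3})$ on $l^2$. We absorb it by using the fact that no linear wave overtakes a front. Let $\Xi(y)=-\int_y^\infty\beta^4$. For $n=1,2$ put
\[
\theta_n=\frac\sigma2\Xi(y_+)+\frac\sigma{2n}\Big(\Xi(y_-)+\frac23\log t\Big),\qquad \|F\|_{n,t}=\|e^{\theta_n(t)}F\|.
\]
Since $e^{\Xi(y)}\asymp\br y^{-1}$ for $y\le0$ and $e^{\Xi(y)}\asymp1$ for $y\ge0$,
\begin{equation}\label{wts}
z^{-\sigma}\ls e^{\theta_1}\ls1\ \text{ on }\Z,\qquad z^{-\sigma}\ls e^{\theta_2}\ls1\ \text{ for }x\ge0,\qquad e^{\theta_2}\ls t^{-\sigma/6}\ \text{ for }x\le0.
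\end{equation}
Also $e^{\theta_2}\asymp z^{-\sigma}$ for $0\le x\le rt$.

\begin{lemma}\label{l:ghost}
If $\sigma$ is small, and $\ep_1$ is small in terms of $\sigma$, then
\[
\|P(F+\cB F)\|_{n,t+1}\le\Big(1+\frac1{100t}\Big)\|F\|_{n,t},\qquad n=1,2.
\]
\end{lemma}

\begin{proof}
Write $\theta=\theta_n$, $\sigma_+=\sigma/2$, $\sigma_-=\sigma/(2n)$ and $\gamma_\pm=t^{-1/6}\beta(y_\pm)^2$. Then
\[
\partial_x\theta=\sum_\pm\pm\sigma_\pm\gamma_\pm^2,\qquad \partial_t\theta=-r\sum_\pm\sigma_\pm\gamma_\pm^2+O(\sigma/t).
\]
Let $\cS(F)^2=\sum_\pm\|\gamma_\pm\nabla_\pm F\|_{n,t}^2$. We first show that
\begin{equation}\label{smooth}
\|PF\|_{n,t+1}^2\le(1+C\sigma/t)\|F\|_{n,t}^2-c\sigma\cS(F)^2,
\end{equation}
with $c$ and $C$ independent of $\sigma$.

The kernel $Q$ of $-i\omega(D)$ is real, odd and rapidly decreasing, and $xQ(x)$ is the kernel of $v(D)$. The symmetric part of $-ie^\theta\omega(D)e^{-\theta}$ has kernel $Q(x-x')\sinh(\theta(x)-\theta(x'))$. Since $|\partial_x^j\gamma_\pm|\ls t^{-1/6-j/3}$, the trapezoidal rule gives
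\[
\sinh(\theta(x)-\theta(x'))=(x-x')\sum_\pm\pm\sigma_\pm\gamma_\pm(x)\gamma_\pm(x')+O\big(\sigma t^{-1}\br{x-x'}^4\big).
\]
For $0\le s\le1$ let $F_s=e^{\theta(t+s)}e^{-is\omega(D)}F$. With the weights taken at time $t+s$, it follows that
\[
\frac12\frac d{ds}\|F_s\|^2=-\sum_\pm\sigma_\pm\big\langle(r\mp v(D))\gamma_\pm F_s,\gamma_\pm F_s\big\rangle+O(\sigma/t)\|F_s\|^2.
\]
By \eqref{vel}, $r\mp v(k)\gtrsim|e^{ik}\mp1|^2$. Commuting $\nabla_\pm$ with $\gamma_\pm e^\theta$ costs $O(t^{-1/2}e^\theta)$. Moreover $e^{-is\omega(D)}$ and its inverse are bounded for temperate weights. Hence
\[
\|\nabla_\pm(\gamma_\pm F_s)\|^2\ge c\|\gamma_\pm\nabla_\pm F\|_{n,t}^2-Ct^{-1}\|F\|_{n,t}^2.
\]
Integration in $s$ gives \eqref{smooth}.

Next, expand the $B_l$ as in the proof of Lemma \ref{l:form}. For $\pm x\ge0$ we obtain
\[
|\cB F|\ls\ep_1^2\big(M^2K*|\nabla_\pm F|+\rho M^2K*|F|\big).
\]
There $M^2=t^{-1/2}\gamma_\pm$ and $\rho M^2\ls t^{-1}$. Thus
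\[
\|\cB F\|_{n,t}\ls\ep_1^2\big(t^{-1/2}\cS(F)+t^{-1}\|F\|_{n,t}\big)\ls\ep_1^2t^{-2/3}\|F\|_{n,t}.
\]
Consequently
\begin{align*}
\|F+\cB F\|_{n,t}^2&\le(1+C\ep_1^2/t)\|F\|_{n,t}^2+C\ep_1^2\cS(F)^2,\\
\cS(F+\cB F)^2&\ge\tfrac12\cS(F)^2-t^{-1}\|F\|_{n,t}^2.
\end{align*}
Apply \eqref{smooth} to $F+\cB F$. For $\ep_1^2\ll\sigma\ll1$, the coefficient of $\cS(F)^2$ is negative, and the lemma follows.
\end{proof}

We also need a discrete version of the current $d\im(\bar\psi\psi_x)$. Define
\[
J=\cT_{\mathsf j}(\psi,\bar\psi),\qquad \mathsf j(k_1,k_2)=\frac{v(k_1)-v(k_2)}{2i(e^{i(k_1+k_2)}-1)}=\frac d2(k_1-k_2)+O(k_1^2+k_2^2).
\]
The symbol is smooth because $v$ is even. We have $\nabla_+J=\im(\bar\psi\,v(D)\psi)=-t^{-1}\im(\bar\psi L\psi)$. Since $A(\mathbf0)=3\mu$, Lemma \ref{l:form} gives
\begin{equation}\label{J}
\nabla_+J=-t^{-1}\im(\bar\psi w)+3(\im\mu)|\psi|^4+O(\ep_1^4\rho M^4)\qquad\text{for }x\ge0.
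\end{equation}

\begin{proposition}\label{p:en}
For $1\le t\le t_*$,
\begin{equation}\label{en}
\|z^{-\sigma}w\|\ls\ep t^{1/12}+\ep_1^5t^{1/6},\qquad [\psi]_t\ls\ep t^{-1/12}+\ep_1^3.
\end{equation}
If $\Gamma_+=0$, then moreover $\|z^{-\sigma}w\|_{l^2(x\ge0)}\ls\ep t^{(1-\sigma)/6}$.
\end{proposition}

\begin{proof}
We have $\|w(1)\|\ls\ep$. Lemma \ref{l:form} and \eqref{sums} give $\|t\cT_E[\psi]\|\ls\ep_1^5t^{-5/6}$. By Lemmas \ref{l:w} and \ref{l:ghost},
\[
\|w(t+1)\|_{1,t+1}\le\Big(1+\frac1{100t}\Big)\|w(t)\|_{1,t}+C\ep_1^5t^{-5/6}+C\ep_1^3t^{-11/12}.
\]
Iteration gives the first bound in \eqref{en}. The second follows from $\|t\cT_A[\psi]\|\ls\ep_1^3t^{1/6}$.

Now let $\Gamma_+=0$. Symmetrize $E$ among slots of the same type. By Lemma \ref{l:w}, its linear part at $\mathbf0$ is a multiple of $(k_1+k_2+k_3)/3-(k_4+k_5)/2$. So, for some constant $b_0$,
\[
\cT_E[\psi]=b_0|\psi|^2\psi J+O(\ep_1^5\rho^{5/4}M^5)\qquad\text{for }x\ge0.
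\]
Summing \eqref{J} from $+\infty$, with $\im\mu=0$, gives
\[
t|J(x)|\ls\ep_1\sum_{x'\ge x}M(x')|w(x')|+\ep_1^4\rho(x).
\]
We claim that
\[
\Big\|e^{\theta_2}M^3\sum_{x'\ge x}M(x')|w(x')|\Big\|_{l^2(x\ge0)}\ls t^{-1}\|w\|_{2,t}.
\]
For the part $x'\ge rt$, use Cauchy--Schwarz and $\|M^3\|\,\|z^\sigma M\|_{l^2(x\ge rt)}\ls t^{-1}$. For $x\le x'\le rt$ we have $e^{\theta_2(x)}\ls e^{\theta_2(x')}$. After rescaling, this part follows from Hardy's inequality, by which the kernel $|y|^{-3/4}|y'|^{-1/4}\mathbf1_{y\le y'<0}$ is bounded on $L^2$.

Using \eqref{wts} for $x\le0$, we conclude that
\[
\|t\cT_E[\psi]\|_{2,t}\ls\ep_1^4t^{-1}\|w\|_{2,t}+\ep_1^5t^{-(5+\sigma)/6}.
\]
Hence $\|w(t+1)\|_{2,t+1}\le(1+\frac1{50t})\|w(t)\|_{2,t}+C\ep_1^3t^{-(5+\sigma)/6}$. Iterating proves the last claim.
\end{proof}

\section{Modified scattering}

Let $f(t,k)$ be the profile of $\psi(t)$, and let $T_0$ be the power of two in $[1/\ep,2/\ep)$. Conservation of the norm gives $\|\cD\psi\|_{l^1}\ls\ep^3$. Together with \eqref{en}, this yields
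\begin{equation}\label{early}
\|f(t)-\hat\phi(0,\cdot)\|_{L^\infty}\ls\ep^2\quad(t\le T_0),\qquad [\psi]_t\ls\ep^{13/12}\quad(T_0\le t\le t_*).
\end{equation}
In the next two propositions, $T\ge T_0$ and $T\le t\le\min(2T,t_*)$. The symbol $o(\cdot)$ refers to $\ep\to0$ with $K_0$ fixed, uniformly in all times.

\begin{proposition}[Between the fronts]\label{p:bulk}
If $\zeta:=T^{1/3}|\sin k|$ is at least a large constant $\zeta_0$, then
\[
|\mathbf f(t,k)-\cG_{\log(t/T)}\mathbf f(T,k)|\ls\ep^{13/12}\zeta^{-c}.
\]
\end{proposition}

\begin{proof}
By reflection we assume $0<k\le\pi/2$. We treat $f(t,k)$; the computation for $f(t,-k)$ is the same with $\Theta$ replaced by $-\Theta$. Let $h=T^{-1/3}\zeta^{-1/11}$ and $\ell=Th\sin k$. Put $\chi_h=h^{-1}\chi((\cdot-k)/h)$, where $\chi\in C_c^\infty(-1,1)$ is nonnegative with integral $1$. Let $\Psi(t)$ be the linear solution with profile $\chi_h$. By Lemma \ref{l:hol} and \eqref{early},
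\[
\int f(t)\chi_h=f(t,k)+O(\ep^{13/12}\zeta^{-c}),\qquad \int(f(t+1)-f(t))\chi_h=2\pi\br{\cD\psi,\Psi}.
\]
Since $|\Psi|\le1$, the term $\cR$ contributes $O(\ep_1^5T^{-4/3})$.

Let $I=\{x:|x-tv(k)|\le C\ell\}$ with $C$ large. Outside $I$, repeated integration by parts gives $|\Psi|\ls(h|x-tv(k)|)^{-4}$. As $h\ell=\zeta^{9/11}$ and $|\cT_m[\psi]|\ls\ep_1^3T^{-4/3}$, this region contributes $O(\ep_1^3T^{-1}\zeta^{-2})$.

On $I$ we have $z\asymp\zeta$, $\rho\asymp\sin k$ and $|\kappa-k|\ls h$. Since $\|h\Psi\|_t\ls\zeta^{1/22}$, Lemma \ref{l:lin}(ii) gives
\[
\Psi=(2\pi t|v'(k)|)^{-1/2}\chi_h(\kappa)e^{i\Theta}+O(h^{-1}M\zeta^{-c}).
\]
Insert Lemma \ref{l:lin}(ii) also into the expansion used for Lemma \ref{l:form}, and replace $\kappa$ by $k$ in the amplitudes by means of Lemma \ref{l:hol}. Up to an error $O(\ep_1^3\rho M^3\zeta^{-c})$, the form $\cT_m[\psi]$ equals
\[
(2\pi t|v'(k)|)^{-3/2}\sum_{j_1,j_2,j_3=\pm1}m(j_1k,j_2k,j_3k)\,f(j_1k)f(j_2k)\overline{f(-j_3k)}\,e^{i(j_1+j_2+j_3)\Theta}.
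\]
The values of $m$ here are $O(\rho)$. Since $\ell\rho M^4/h\asymp T^{-1}$, both errors contribute $O(\ep_1^3T^{-1}\zeta^{-c})$ to the pairing.

It remains to evaluate $\sum_x\chi_h(\kappa)e^{in\Theta}$ for $n=0,\pm2,-4$. For $n=0$, comparison with an integral gives $t|v'(k)|(1+O(\zeta^{-c}))$. For $n\ne0$ we use van der Corput's test \cite[Theorem 2.2]{GK}: if $|F''|\asymp\lambda$ on an interval of length at most $\ell$, then $|\sum e^{iF(x)}|\ls\ell\lambda^{1/2}+\lambda^{-1/2}$ there. We have $\partial_x\Theta=\kappa$, so $|\partial_x^2\Theta|\asymp(T\rho)^{-1}$ on $I$. Also $\ell\le T\rho$ up to a constant, and $\chi_h$ has variation $O(1/h)$. These sums are therefore $O((T\rho)^{1/2}/h)=O(T\rho\,\zeta^{-c})$.

Only the three terms with $j_1+j_2+j_3=1$ survive, and
\[
2\pi\br{\cD\psi,\Psi}=t^{-1}\mathcal V(f(t))(k)+O(\ep_1^3T^{-1}\zeta^{-c}).
\]
Thus $f(t)=f(T)+\sum_{s=T}^{t-1}s^{-1}\mathcal V(f(s))+O(\ep^{13/12}\zeta^{-c})$ at $\pm k$. The flow satisfies the same relation with error $O(\ep_1^3/T)$. Gronwall's inequality completes the proof.
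\end{proof}

The direction in which the amplitude of a front drifts is decided by the following integral.

\begin{lemma}\label{l:airy}
$\displaystyle I_0:=\int_\R\Ai(y)^4\int_{-\infty}^y\Ai(y')\,dy'\,dy>0$.
\end{lemma}

\begin{proof}
Let $h(y)=\int_0^\infty e^{ys-s^3/3}ds$, a multiple of Scorer's function. Then $h''-yh=1$, and $h'$ is positive and increasing. The function $\Ai h'-\Ai'h$ has derivative $\Ai$ and tends to $0$ at $-\infty$. Since $\Ai^5h$ tends to $0$ at both ends, integration by parts gives
\[
I_0=\int(\Ai^5h'-\Ai^4\Ai'h)=\frac65\int\Ai^5h'.
\]
Let $y_0$ be the right endpoint of a negative arch of $\Ai$. Put $p(s)=\Ai(y_0+s)$ and $q(s)=-\Ai(y_0-s)$. These functions have the same Cauchy data at $0$, and $(p'q-pq')'=2spq$. Hence $p>q$ on the first interval of $s>0$ where $q>0$. So each negative arch, reflected about its right endpoint, lies under the adjacent positive arch. As $h'$ is positive and increasing, the integral is positive.
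\end{proof}

\begin{proposition}[At the front]\label{p:front}
Let $\alpha(t)=f(t,0)$. If $\Gamma_+=0$, then $\alpha(t)-\alpha(T)=O(\ep_1T^{-c})$. If $\Gamma_+\ne0$, there is a constant $\Omega$ with $\re\Omega<0$ such that
\[
\alpha(t)-\alpha(T)=\Omega|\alpha(T)|^4\alpha(T)\log(t/T)+o(\ep_1^5)+O(\ep_1T^{-c}).
\]
\end{proposition}

\begin{proof}
Take an even $\chi\in C_c^\infty(-1,1)$, equal to $1$ on $[0,1/2]$ and nonincreasing on $[0,1]$. Put $\ell=T^{1/3+1/100}$, $\chi_t(x)=\chi((x-rt)/\ell)$, and
\[
\tilde\alpha(t)=\sum_x\chi_t\psi(t)=\frac1{2\pi}\int_\R\ell\hat\chi(\ell k)\,e^{-it(\omega(k)-rk)}f(t,k)\,dk.
\]
By Lemma \ref{l:hol}, $|e^{-it(\omega-rk)}f(t,k)-\alpha(t)|\ls\ep_1|t^{1/3}k|^{1/3}$. Also $|\omega-rk|\ls|k|^3$. Hence
\begin{equation}\label{loc}
\tilde\alpha(t)-\alpha(t)=O(\ep_1T^{-c}),\qquad
\tilde\alpha(t+1)-\tilde\alpha(t)=\sum_x\chi_t\cD\psi+O(\ep_1\ell^{-3}).
\end{equation}
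By \eqref{munu} and Lemma \ref{l:form}, for $x\ge0$,
\[
\cT_m[\psi]=\mu\nabla_+(|\psi|^2\psi)+\frac{2i\nu}d\psi J+O(\ep_1^3\rho^{5/4}M^3).
\]
Let $G(x)=\sum_{x'\le x}\chi_t(x')\psi(x')$, so that $\sum\chi_t\psi J=-\sum G\nabla_+J$. The function $\chi_t$ is an average of indicator functions of intervals. Lemma \ref{l:lin}(i) and (iv) therefore give
\begin{equation}\label{G}
|G|\ls\ep_1\br y^{-2/5}\quad(y\le0),\qquad |G|\ls\ep_1\quad(y\ge0).
\end{equation}
The sums $\sum|\nabla_+\chi_t|M^3$, $\sum\chi_t\rho^{5/4}M^3$, $\sum_{x\ge rt-\ell}\rho M^4$ and $\sum M^5$ are all $O(T^{-1-c})$. So \eqref{J} and \eqref{loc} yield
\begin{equation}\label{inc}
\tilde\alpha(t+1)-\tilde\alpha(t)=\frac{2i\nu}{d\,t}\sum_xG\im(\bar\psi w)-\frac{6i\nu\im\mu}d\sum_xG|\psi|^4+O(\ep_1T^{-1-c}).
\end{equation}
By \eqref{G}, $\|z^\sigma G\psi\|\ls\ep_1^2t^{-1/6}$. If $\Gamma_+=0$, the second term of \eqref{inc} vanishes, and the first is $O(\ep_1^3T^{-1-\sigma/6})$ by Proposition \ref{p:en}. Summation proves the first assertion.

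In general, the first term is $O(\ep_1^7T^{-1}+\ep_1^3T^{-13/12})$ by \eqref{en}. By \eqref{early} and Lemma \ref{l:lin}(iii) and (iv), we have, locally uniformly in $y$ on $x\ge0$,
\[
t^{1/3}\psi=\alpha(t)\cA(y)+o(\ep_1),\qquad G=\alpha(t)\int_{-\infty}^y\cA+o(\ep_1).
\]
Moreover $t^{4/3}|G||\psi|^4\ls\ep_1^5\br y^{-7/5}$, which is integrable. Therefore
\[
t\sum_xG|\psi|^4=d^{-1}I_0|\alpha(t)|^4\alpha(t)+o(\ep_1^5).
\]
Summing \eqref{inc} shows first that $\alpha(t)=\alpha(T)+o(\ep_1)$. It then gives the stated formula with $\Omega=-6i\nu(\im\mu)I_0/d^2$. By \eqref{munu} and Lemma \ref{l:airy}, $\re\Omega=-3(\im\mu)^2I_0/d^2<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} 1.]
We use Proposition \ref{p:front} on the blocks $[T,2T]$ with $T=2^nT_0$. The errors $O(\ep_1T^{-c})$ add up to $o(\ep)$. If $\Gamma_+=0$, it follows from \eqref{early} that $\alpha(t)=\alpha(0)+o(\ep)$. If $\Gamma_+\ne0$, then $\alpha$ changes by $o(\ep)$ within each block. Since $\re\Omega<0$, we also have
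\[
|\alpha(2T)|\le|\alpha(T)|+C\ep_1T^{-c}\qquad\text{whenever }|\alpha(T)|\ge\ep.
\]
In both cases $|\alpha(t)|\le\max(|\alpha(0)|,\ep)+o(\ep)\ls\ep$. By reflection, $|f(t,\pi)|\ls\ep$.

For $k\ne0,\pi$, let $T_k$ be the first time $2^nT_0$ with $T_k^{1/3}|\sin k|\ge\zeta_0$. For $T_0<t\le T_k$, Lemma \ref{l:hol} and \eqref{early} show that $f(t,\pm k)$ is within $o(\ep)$ of $f(t,0)$ or $f(t,\pi)$. For $t\ge T_k$, sum Proposition \ref{p:bulk} over the blocks. As the flow preserves lengths of pairs,
\begin{equation}\label{mod}
|\mathbf f(t,k)|=|\mathbf f(T_k,k)|+O(\ep^{13/12}).
\end{equation}
Together with \eqref{en} and \eqref{early}, this gives $\|\psi(t)\|_t\le C_1\ep$ for $t\le t_*$, with $C_1$ independent of $K_0$.

By \eqref{rem} and \eqref{sums}, $\|L\cD\psi\|\ls\ep_1^3t^{1/6}$. Since the weights are temperate, $\|\psi(t_*+1)\|_{t_*+1}\ls\|\psi(t_*)\|_{t_*}+\ep_1^3$. Also $\|\psi(1)\|_1\ls\ep$. If we choose $K_0$ large and then $\ep_0$ small, \eqref{boot} holds for all $t$ by induction. From \eqref{uphi} we get $|u|\ls\ep M\ls\ep t^{-1/3}$.
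\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} 2.]
On pairs of size $O(\ep)$, the map $\cG_\tau$ has Lipschitz constant at most $e^{C\ep^2|\tau|}$. By Proposition \ref{p:bulk}, the variation of $\cG_{-\log t}\mathbf f(t,k)$ between $T$ and any $t\in[T,2T]$ is $O(T^{C\ep^2-c/3})$, locally uniformly in $k\ne0,\pi$. For small $\ep$ it therefore has a limit $\mathbf W(k)$, continuous for $k\neq0,\pi$, with $|W|\ls\ep$. Applying the Lipschitz bound once more,
\begin{equation}\label{conv}
\mathbf f(t,k)-\cG_{\log t}\mathbf W(k)=O(t^{2C\ep^2-c/3})\to0\qquad(k\ne0,\pi).
\end{equation}
By dominated convergence, the difference also tends to zero in $L^2(\T)$. Since $\|\psi-\phi\|\to0$, the claim follows from \eqref{uphi}, after adding the two parity sectors and undoing the normalization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} 3.]
Here $iH_1=iH_2=\pm R(\pi/2)$ and $r=\cos\theta_0$. Since $e(-k)$ is a multiple of $\overline{e(k)}$, we have $\br{R(\pi/2)e(-k),e(k)}=0$. So \eqref{m} gives
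\[
m(k,k,-k)=2m(k,-k,k)=\pm4\br{R(\pi/2)e(k),e(k)}=\mp4i\,\partial_{\theta_0}\omega(k).
\]
The last equality comes from differentiating the eigenvalue $e^{-i\omega}$ in $\theta_0$. Thus \eqref{ode} becomes
\[
\partial_\tau W(k)=\pm\frac{4i(1-r^2\sin^2k)\operatorname{sgn}(\sin k)}{\pi\sin2\theta_0}\,|\mathbf W(k)|^2\,W(k).
\]
This rotates $W(k)$ at a constant speed, which is nonzero wherever $W(k)\ne0$. By conservation of the norm, $W\neq0$ in at least one sector. For positive integers $n,n'$, the norm
\[
\|\cG_{\log(nt)}W-\cG_{\log(n't)}W\|_{L^2}=\|\cG_{\log(n/n')}W-W\|_{L^2}
\]
does not depend on $t$, and it is positive for suitable $n,n'$. By \eqref{conv}, the profile has no limit in $L^2$.
\end{proof}

\section{Lifetime of the linear peaks}

Constants may now depend on $u_0$, so that $\ep\asymp\sqrt g$. We keep the normalization of Section 2, in which the threshold defining $t_\delta$ is $\delta\sqrt g$. Let $u^0(t)=U_0^tu(0)$ and $\phi^0(t)=P^t\phi(0)$. The assumption of two peaks says that, for each $k\in\{0,\pi\}$, we have $|\hat\phi(0,k)|\asymp\ep$ in at least one sector.

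\begin{proof}[Proof of Theorem \ref{th:life} 1.]
Write $M_t$ for $M$ at time $t$, with $M_0=M_1$. By Lemma \ref{l:lin}, $|u^0(t)|\ls\ep M_t$ and the kernel of $U_0^t$ is $O(M_t)$. Also $\|M_t\|_{l^6}\ls\br t^{-5/18}$. Let $N_3$ be the cubic part of $N$, and put
\[
u^1(t)=\sum_{s<t}U_0^{t-s}N_3(u^0(s)).
\]
We prove the following three estimates:
\begin{align}
\|(u-u^0-u^1)(T)\|_{l^\infty}&\ls\ep^5T^{1/3}&&\text{if }\ep^6T\le c,\label{e1}\\
\|u^1(t)\|_{l^\infty}&\ls\ep^3&&\text{for all }t,\label{e2}\\
\max_{T\le t\le2T}\|u^1(t)\|_{l^\infty}&\gtrsim\ep^3&&\text{for large }T,\text{ in at least one sector}.\label{e3}
\end{align}
The first two give $t^{1/3}\|u-u^0\|_{l^\infty}\ls\ep^3t^{1/3}$ for $t\le c\ep^{-6}$, so that $t_\delta\gtrsim\ep^{-6}$. The first and third, with $T=\lfloor c'\ep^{-6}\rfloor$ and $c'$ small, give $t_\delta\le2T$ for small $\delta$.

For \eqref{e1} we use the Strichartz estimate of \cite{M1}:
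\[
\Big\|\sum_{s<t}U_0^{t-s}F(s)\Big\|_{l^\infty_tl^2_x\cap l^6_tl^\infty_x}\ls\|F\|_{l^1_tl^2_x}.
\]
Let $Q_T$ be the norm on the left for $u-u^0$ on $[0,T]$. It controls the $l^9_tl^6_x$ norm. As $\|N(u)\|\ls\|u\|_{l^6}^3$, we get $Q_T\ls\ep^3T^{1/6}+T^{2/3}Q_{T-1}^3$. By induction, $Q_T\ls\ep^3T^{1/6}$ as long as $\ep^6T\le c$. By H\"older's inequality, the left side of \eqref{e1} is at most a multiple of
\[
\sum_{s<T}(T-s)^{-5/18}\Big(\big(\|u^0(s)\|_{l^6}^2+\|(u-u^0)(s)\|_{l^6}^2\big)Q_T+\|u^0(s)\|_{l^6}^5\Big)\ls\ep^2T^{1/6}Q_T+T^{1/2}Q_T^3+\ep^5.
\]
This is $O(\ep^5T^{1/3})$.

For \eqref{e2} we must bound $\sum_{s<t}\sum_{x'}M_\tau(x-x')M_s(x')^3$, where $\tau=t-s$. The term $s=0$ is $O(1)$. For $s\ge1$, the regions $|x'|\ge rs$ and $|x-x'|\ge r\tau$ contribute $O(\tau^{-1/3}s^{-2/3})$ and $O(\tau^{-1/6}s^{-5/6})$ to the inner sum. Both have bounded sums in $s$. In the remaining region,
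\[
M_s(x')\ls s^{-1/4}\sum_\pm(1+rs\mp x')^{-1/4},\qquad
M_\tau(x-x')\ls\tau^{-1/4}\sum_\pm(1+r\tau\mp(x'-x))^{-1/4}.
\]
Opposite signs lead to a convergent beta integral, and equal signs to a logarithm. The inner sum over this region is thus at most a multiple of
\[
\tau^{-1/4}s^{-3/4}\sum_\pm\log\Big(2+\frac t{1+|r(t-2s)\pm x|}\Big).
\]
Its sum in $s$ is bounded, by H\"older's inequality with exponents $6/5$ and $6$.

For \eqref{e3}, we may assume by reflection that $\Lambda_+\ne0$. Choose a sector in which $\alpha_0=\hat\phi(0,0)$ has size $\asymp\ep$. The sequence $\phi^1=e(D)^*u^1$ solves $\cD\phi^1=\cT_m[\phi^0]+\eta\cT_{\tilde m}[\phi^0]$. Take a nonzero $\chi\ge0$ in $C_c^\infty(0,1)$, and let $\chi_t(x)=\chi((x-rt)/T^{1/3})$. By Lemmas \ref{l:lin}(iii) and \ref{l:form}, on the support of $\chi_t$,
\[
\cD\phi^1=t^{-1}\big(4i\Lambda_++\eta\,\tilde m(\mathbf0)\big)|\alpha_0|^2\alpha_0\,\cA(y)^3+o(\ep^3T^{-1})\qquad(T\to\infty).
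\]
The term with $\eta$ alternates in $x$, so its sum against $\chi_t$ is $O(\ep^3T^{-1})$. Since $\cA>0$ on $[0,1]$,
\[
\Big|\sum_{t=T}^{2T-1}\sum_x\chi_t\cD\phi^1\Big|\gtrsim\ep^3T^{1/3}.
\]
On the other hand, $e^{-i\omega}=e^{-irk}+O(k^3)$, so Taylor's formula gives $\|P\chi_t-\chi_{t+1}\|_{l^1}\ls T^{-2/3}$. Summation by parts in $t$ bounds the same double sum by $CT^{1/3}\max_{T\le t\le2T}\|\phi^1(t)\|_{l^\infty}$. This proves \eqref{e3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:life} 2. and 3.]
For $t\le T_0$, Duhamel's formula gives $t^{1/3}\|u-u^0\|_{l^\infty}\ls\ep^3T_0^{4/3}=o(\ep)$. For $t\ge T_0$, apply Lemma \ref{l:lin}(iii) and its reflection to $\psi-\phi^0$. By \eqref{rem} and \eqref{early},
\[
t^{1/3}\|\phi-\phi^0\|_{l^\infty}=\|\cA\|_{L^\infty}\max_{k\in\{0,\pi\}}|f(t,k)-f(0,k)|+o(\ep),
\]
uniformly in $t$. In each sector, $\|\phi-\phi^0\|_{l^\infty}\asymp\|u-u^0\|_{l^\infty}$ by \eqref{uphi}.

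If $\Gamma_+=\Gamma_-=0$, the maximum is $o(\ep)$ by Proposition \ref{p:front}. This proves 3.

In case 2, the same proposition bounds the maximum by $C\ep^5\log t+o(\ep)$, so $\log t_\delta\gtrsim\ep^{-4}$. For the converse, assume by reflection that $\Gamma_+\ne0$, and choose a sector with $|\alpha(0)|\asymp\ep$. As long as $|\alpha(T)|\ge|\alpha(0)|/2$, we have
\[
|\alpha(2T)|\le|\alpha(T)|-c\ep^5+C\ep T^{-c}.
\]
Hence $|\alpha|$ falls below $|\alpha(0)|/2$ after $O(\ep^{-4})$ blocks. For small $\delta$ this gives $\log t_\delta\ls\ep^{-4}$.
\end{proof}

\appendix
\section{The weak limit theorem}

We prove Theorem \ref{th:wlt}. In the normalization of Section 2, $\mathbb E\,e^{i\xi X_t/t}$ is the sum over the two sectors of $g^{-1}\br{e^{i\xi x/t}u,u}$. The commutator of $e^{i\xi x/t}$ and $e(D)$ has norm $O(1/t)$. By \eqref{uphi}, the identity $\eta u=u$, and \eqref{rem}, as $t\to\infty$,
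\begin{align*}
\br{e^{i\xi x/t}u,u}&=2\br{e^{i\xi x/t}\psi,\psi}+o(1)\\
&=\frac1\pi\int_\T e^{it(\omega(k)-\omega(k-\xi/t))}f(t,k-\xi/t)\overline{f(t,k)}\,dk+o(1).
\end{align*}
By Lemma \ref{l:hol}, $f(t,k-\xi/t)-f(t,k)\to0$ uniformly in $k$. By \eqref{conv}, $|\mathbf f(t,k)|\to|\mathbf W(k)|$. Since $v$ is even, the last expression converges to
\[
\frac1\pi\int_0^\pi e^{i\xi v(k)}|\mathbf W(k)|^2\,dk.
\]
From \eqref{vel} we have $(\pi|v'(k)|)^{-1}=f_K(v(k);r)$. L\'evy's continuity theorem now gives convergence in law, with
\[
\mathsf w_g(v(k))=g^{-1}\sum_{\iota=0,1}|\mathbf W^\iota(k)|^2,\qquad 0<k<\pi.
\]
This function is continuous and is bounded by $C\|\br xu_0\|^2$.

Finally, fix $u_0$ and $k\in(0,\pi)$. For small $g$ we have $T_k=T_0$. So \eqref{early} and \eqref{mod} give
\[
|\mathbf W(k)|^2=|\hat\phi(0,k)|^2+|\hat\phi(0,-k)|^2+o(g).
\]
The same computation for the linear walk has the constant profile $\hat\phi(0,\cdot)$ in place of $f$. Thus $\mathsf w_g$ converges pointwise and boundedly to the weight of the linear limit law. Convergence in total variation follows. \qed

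\end{document}
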